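\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\rand}{rand}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\overline{\cU}}
\newcommand{\bQ}{\overline{\cQ}}
\newcommand{\hU}{\widehat{\cU}}
\newcommand{\hQ}{\widehat{\cQ}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{Graph properties and graphon entropy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

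\begin{document}

\begin{abstract}
Hatami, Janson and Szegedy proved that the growth rate of a graph class is at
most the largest entropy of a limit of graphs in the class, with equality for
hereditary classes. We give a short proof: condition on the densities of the
$k$-vertex subgraphs, which costs $O(\log n)$ bits, and apply Shearer's
inequality. No regularity partitions, cut metric or containers are used.

The same argument gives their theorems on random graphs. We also give an
elementary proof of their description of the maximal entropy graphons of a
hereditary class, which contains the Alekseev--Bollob\'as--Thomason theorem.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

The theory of graph limits \cite{LS} attaches to every class of graphs a
compact set of limit objects, represented by graphons. Hatami, Janson and
Szegedy \cite{HJS} showed that the entropies of these graphons control the
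number of graphs in the class and the shape of a typical member. For
hereditary classes they also described the graphons of maximal entropy, and so
recovered the enumeration theorem of Alekseev \cite{Alekseev} and Bollob\'as
and Thomason \cite{BT97}. In this note we give short proofs of all five of
their main theorems.

The difficult part is the upper bound on the number of graphs. In \cite{HJS} it
is obtained by counting the graphs in a ball of the cut metric, using the weak
regularity lemma and a comparison between labelled and unlabelled cut
distances; compare the large deviation principle of Chatterjee and Varadhan
\cite{CV}. Falgas-Ravry, O'Connell, Str\"omberg and Uzzell \cite{FOSU} gave
another proof, valid also for edge-coloured graphs, based on hypergraph
containers and compactness in a cut metric. We replace this machinery by one
inequality for finite graphs, Lemma~\ref{L:main}, whose proof uses only the
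chain rule and the fact that conditioning does not increase entropy.

That lemma combines two classical ideas: the method of types \cite{CK} and
Shearer's inequality \cite{CGFS}. The closest earlier argument is that of
Bollob\'as and Thomason \cite{BT95}, who used a projection inequality of
Shearer's kind to show that the normalized logarithm of the number of labelled
graphs in a hereditary class is non-increasing. Here the inequality is applied
to graphs with given subgraph densities, and this is what lets it detect the
limiting graphon. The method of types has also been adapted to graphs by Stein
Ioushua and Shayevitz \cite{SS}, with types defined by regularity partitions.
The sources of the other ingredients are given where they are used.

\subsection{Preliminaries}

Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and
logarithms are to base $2$. Let $\cL_n$ be the set of graphs on
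$[n]:=\{1,\dots,n\}$, let $\cU_n$ be the set of their isomorphism classes, and
put $\cU:=\bigcup_{n\ge1}\cU_n$. For an injection $\phi:[k]\to V(G)$, let
$G^\phi\in\cL_k$ be the graph in which $ij$ is an edge when $\phi(i)\phi(j)$
is an edge of $G$. The \emph{induced density} of $F\in\cL_k$ in $G$ is
$p(F;G):=\PP(G^\phi=F)$, with $\phi$ uniformly random. We put $p(F;G):=0$ if
$|G|<k$.

Identify $G\in\cU$ with the vector $(p(F;G))_F$ in a countable product of
copies of $[0,1]$. The closure $\bU$ of $\cU$ is compact and metrizable, and
each $p(F;\cdot)$ is continuous on it. The finite set
$\cU_1\cup\dots\cup\cU_k$ is open in $\bU$, being the set where
$\sum_{F\in\cL_{k+1}}p(F;\cdot)<1$. The points of the compact set
$\hU:=\bU\setminus\cU$ are the \emph{graph limits}; see \cite{DJ}. A labelled
graph is regarded as a point of $\bU$ by forgetting its labels.

A \emph{graphon} is a symmetric Borel function $W:[0,1]^2\to[0,1]$. To form the
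random graph $G(n,W)\in\cL_n$, take independent uniform points $X_1,\dots,X_n$
of $[0,1]$ and then, independently, make each pair $ij$ an edge with
probability $W(X_i,X_j)$. Put $p(F;W):=\PP(G(k,W)=F)$ for $F\in\cL_k$. We say
that $W$ \emph{represents} $\Gamma\in\hU$ if $p(F;W)=p(F;\Gamma)$ for all $F$,
and then also write $W$ for $\Gamma$. From graph limit theory we use only the
two basic facts of Lov\'asz and Szegedy \cite{LS}, the first of which is needed
even to state the results.
\begin{itemize}
\item[(LS1)] Every graph limit is represented by a graphon.
\item[(LS2)] Every graphon $W$ represents a graph limit, and $G(n,W)$ converges
to it almost surely as $n\to\infty$.
\end{itemize}

\subsection{Graph properties and entropy}

A \emph{graph class} is a set $\cQ\subseteq\cU$; to avoid trivialities we always
assume that it is infinite. It is \emph{hereditary} if it is closed under taking
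induced subgraphs. Write $\cQ_n:=\cQ\cap\cU_n$, and let $\cQ_n^L\subseteq\cL_n$
be the corresponding set of labelled graphs, so that
\begin{equation}\label{eq:labels}
 |\cQ_n|\le|\cQ_n^L|\le n!\,|\cQ_n|.
\end{equation}
With $\bQ$ the closure of $\cQ$, the limits of $\cQ$ form the non-empty compact
set $\hQ:=\bQ\cap\hU$.

We write $H$ for Shannon entropy, and $h(x):=-x\log x-(1-x)\log(1-x)$, with
$0\log0=0$. The \emph{entropy} of a graphon is
\[
 \Ent(W):=\int_0^1\!\!\int_0^1h(W(x,y))\dd x\dd y.
\]
Lemma~\ref{L:sample} shows that it depends only on the graph limit represented
by $W$, and that it attains a maximum on every non-empty closed subset of
$\hU$. Let $\hQ^*$ be the set of points of $\hQ$ with maximal entropy.

The first theorem is the central result of \cite{HJS}. (Our references follow
the numbering of the arXiv version.)

\begin{theorem}[{\cite[Theorem 1.1]{HJS}}]\label{T:upper}
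For every graph class $\cQ$,
\[
 \limsup_{n\to\infty}\frac{\log|\cQ_n|}{\binom n2}
 \le\max_{\Gamma\in\hQ}\Ent(\Gamma).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{HJS}}]\label{T:hered}
If $\cQ$ is hereditary, then
\begin{equation}\label{eq:equality}
 \lim_{n\to\infty}\frac{\log|\cQ_n|}{\binom n2}
 =\max_{\Gamma\in\hQ}\Ent(\Gamma).
\end{equation}
\end{theorem}

The next two theorems concern random graphs. The last assertion of the first
one is \cite[Theorem 1.6]{HJS}.

\begin{theorem}\label{T:typical}
Let $\cQ$ be a graph class satisfying \eqref{eq:equality}, and let $G_n$ be a
uniformly random element of $\cQ_n$, or of $\cQ_n^L$. Then
$\PP(G_n\in O)\to1$ for every open set $O\subseteq\bU$ containing $\hQ^*$. In
particular, if $\hQ^*$ consists of one graph limit, then $G_n$ converges to it
in probability.
\end{theorem}

\begin{theorem}\label{T:random}
For $n$ in an infinite set of positive integers, let $G_n$ be a labelled or
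unlabelled random graph on $n$ vertices. If $G_n$ converges in distribution to
a random graph limit $\Gamma$ with law $\mu$, then
\begin{equation}\label{eq:random}
 \limsup_{n\to\infty}\frac{H(G_n)}{\binom n2}
 \le\E\Ent(\Gamma)\le\max_{W\in\supp(\mu)}\Ent(W).
\end{equation}
\end{theorem}

The bound by the maximum is \cite[Theorem 1.8]{HJS}. Our argument gives the
mean at no extra cost, and with the mean in place Theorems~\ref{T:upper}
and~\ref{T:typical} are immediate consequences. We therefore prove
Theorem~\ref{T:random} first.

\subsection{Maximal entropy graphons}

For a graphon $W$ let $\rand(W):=\{(x,y):0<W(x,y)<1\}$. We call $W$
\emph{random-free} if $\rand(W)$ is a null set, that is, if $\Ent(W)=0$, and we
call $\cQ$ random-free if all $W\in\hQ$ are. A graphon $W$ is
\emph{$K_t$-free} if $p(K_t;W)=0$.

For an integer $r\ge1$, put $I_i:=((i-1)/r,i/r]$, $i\in[r]$. Let $R_r$ consist
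of the graphons that, almost everywhere, equal $\frac12$ on $I_i\times I_j$ for
$i\ne j$ and take values in $\{0,1\}$ on each $I_i\times I_i$. Let $R_\infty$
consist of the constant $\frac12$. Every member of $R_r$ has entropy $1-1/r$,
where $1/\infty=0$. For $0\le u\le r<\infty$, let $W^*_{r,u}\in R_r$ equal $1$
on $I_i\times I_i$ for $i\le u$, and $0$ there for $i>u$. Finally, let
$\cC(r,u)$ be the class of graphs whose vertex set can be split into $u$
cliques and $r-u$ independent sets, some possibly empty. Note that
\begin{equation}\label{eq:Cru}
 p(F;W^*_{r,u})>0\iff F\in\cC(r,u).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.9]{HJS}}]\label{T:structure}
Let $\cQ$ be hereditary and put
\begin{equation}\label{eq:r1}
 r:=\min\bigl\{s\ge1:\one_{\rand(W)}\text{ is $K_{s+1}$-free for every graphon }
 W\in\hQ\bigr\},
\end{equation}
with $\min\emptyset=\infty$. Then
\begin{equation}\label{eq:r2}
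 r=\sup\bigl\{t:W^*_{t,u}\in\hQ\text{ for some }u\le t\bigr\}.
\end{equation}
The maximal entropy on $\hQ$ is $1-1/r$, the set $\hQ^*$ consists exactly of
the limits in $\hQ$ that have a representative in $R_r$, and
\begin{equation}\label{eq:ABT}
 |\cQ_n|=2^{(1-1/r+o(1))\binom n2}.
\end{equation}
Moreover, $r=1$ exactly when $\cQ$ is random-free, and $r=\infty$ exactly when
$\cQ=\cU$.
\end{theorem}

\begin{remark}\label{R:colouring}
By \eqref{eq:Cru} and Lemma~\ref{L:hered}, for hereditary $\cQ$ we have
$W^*_{t,u}\in\hQ$ if and only if $\cC(t,u)\subseteq\cQ$. Thus $r$ is the usual
\emph{colouring number}, and \eqref{eq:ABT} is the theorem of
\cite{Alekseev,BT97}.
\end{remark}

\section{Examples}

Two examples, not needed for the proofs, show how sharp the upper bounds are.

\begin{example}[Mixtures]
The first inequality in \eqref{eq:random} is attained for every $\mu$. Choose
$\Gamma$ with law $\mu$ and then $G_n\in\cL_n$ with law $p(\,\cdot\,;\Gamma)$.
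By (LS2), $G_n\to\Gamma$ in distribution. By Lemma~\ref{L:sample},
$H(G_n)\ge H(G_n\mid\Gamma)\ge\binom n2\E\Ent(\Gamma)$. If, for instance, $\mu$
gives equal mass to the constant graphons $0$ and $\frac12$, then the three
terms of \eqref{eq:random} are $\frac12$, $\frac12$ and $1$.
\end{example}

\begin{example}[A thin class]
Let $\cQ$ contain one graph of each order, chosen so that these graphs converge
to the constant graphon $\frac12$. The two sides in Theorem~\ref{T:upper} are
then $0$ and $1$, so \eqref{eq:equality} can fail without heredity.
\end{example}

\section{Some auxiliary facts}

For $k\ge2$ and $x\in\bU$, define
\[
 \Ent_k(x):=-\binom k2^{-1}\sum_{F\in\cL_k}p(F;x)\log p(F;x).
\]
This is the entropy per pair of a $k$-vertex sample from $x$. It is a continuous
function from $\bU$ to $[0,1]$.

The three lemmas of this section are standard, and we include their proofs. The
limit in the first is due to Aldous \cite{Aldous}, see also
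\cite[Theorem D.5]{Janson}, and the semicontinuity is in \cite{CV}.

\begin{lemma}\label{L:sample}
For every graphon $W$,
\[
 \Ent(W)=\inf_{k\ge2}\Ent_k(W)=\lim_{k\to\infty}\Ent_k(W).
\]
Hence $\Ent$ is a well-defined upper semicontinuous function on $\hU$, and it
attains a maximum on every non-empty closed subset.
\end{lemma}

\begin{proof}
Let $G:=G(k,W)$, so that $H(G)=\binom k2\Ent_k(W)$. The edges are independent
given $X_1,\dots,X_k$, and thus
\[
 H(G)\ge H(G\mid X_1,\dots,X_k)=\binom k2\Ent(W).
\]
For an upper bound, put $Y_i:=\lceil 2^mX_i\rceil$, and let $W_m$ be obtained by
averaging $W$ over each dyadic square of side $2^{-m}$. Given $Y_i$ and $Y_j$,
the pair $ij$ is an edge with probability $W_m(X_i,X_j)$. Therefore
\[
 H(G)\le H(Y_1,\dots,Y_k)+\sum_{i<j}H(\one_{ij\in E(G)}\mid Y_i,Y_j)
 =km+\binom k2\Ent(W_m).
\]
So $\limsup_k\Ent_k(W)\le\Ent(W_m)$ for every $m$. As $m\to\infty$, we have
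$W_m\to W$ almost everywhere by martingale convergence, and hence
$\Ent(W_m)\to\Ent(W)$. This proves the formula. The rest follows from (LS1),
since an infimum of continuous functions is upper semicontinuous and $\hU$ is
compact.
\end{proof}

\begin{lemma}[\cite{JansonHered}]\label{L:hered}
Let $\cQ$ be hereditary. A graphon $W$ lies in $\hQ$ if and only if every graph
$F$ with $p(F;W)>0$ lies in $\cQ$.
\end{lemma}

\begin{proof}
If $F\notin\cQ$, then $p(F;\cdot)$ vanishes on $\cQ$, hence on $\bQ$.
Conversely, the stated condition gives $G(n,W)\in\cQ$ almost surely for all
$n$, so $W\in\hQ$ by (LS2).
\end{proof}

\begin{lemma}\label{L:subseq}
If $G_n$ is a random element of $\cQ_n$ or $\cQ^L_n$ for infinitely many $n$,
then a subsequence converges in distribution to a random element of $\hQ$.
\end{lemma}

\begin{proof}
Since $\bU$ is compact and metrizable, a subsequence converges in distribution.
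For each $k$, the closed set $\bQ\setminus(\cU_1\cup\dots\cup\cU_k)$ contains
$G_n$ when $n>k$, so it almost surely contains the limit. These sets intersect
in $\hQ$.
\end{proof}

\section{Entropy of random graphs and types}

Call the vector $(p(F;G))_{F\in\cL_k}$ the \emph{$k$-type} of $G$. The $2$-type
records the number of edges, and for $k=2$ the next lemma corresponds to the
familiar bound $\binom Nm\le2^{Nh(m/N)}$. The point is that the number of types
is polynomial in $n$ for every fixed $k$.

\begin{lemma}\label{L:main}
Let $n\ge k\ge2$, and let $G$ be any labelled or unlabelled random graph on $n$
vertices. Then
\[
 H(G)\le\binom n2\E\Ent_k(G)+k\,2^{\binom k2}\log n.
\]
\end{lemma}

\begin{proof}
We may assume that $G\in\cL_n$, since fixing one labelling of each unlabelled
graph changes neither side. Let $T$ be the $k$-type of $G$. Each of its
$2^{\binom k2}$ coordinates has at most $n(n-1)\cdots(n-k+1)+1\le n^k$ possible
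values, so
\begin{equation}\label{eq:a}
 H(G)=H(G\mid T)+H(T)\le H(G\mid T)+k\,2^{\binom k2}\log n.
\end{equation}
Let $\phi:[k]\to[n]$ be a uniformly random injection, independent of $G$. Given
$G$, the law of $G^\phi$ is $T$. The same is therefore true given only $T$, and
so
\begin{equation}\label{eq:b}
 \binom k2\E\Ent_k(G)=H(G^\phi\mid T)\ge H(G^\phi\mid T,\phi)
 =\binom nk^{-1}\sum_{S}H(G[S]\mid T),
\end{equation}
where $S$ runs over the $k$-subsets of $[n]$ and $G[S]$ is the induced subgraph
on $S$.

It remains to apply Shearer's inequality, whose chain rule proof we recall (it
is due to Llewellyn and Radhakrishnan, see \cite{Samotij}). Order the pairs
$e\subseteq[n]$, let $\xi_e$ be the indicator of $e\in E(G)$, and put
$a_e:=H(\xi_e\mid T,(\xi_f)_{f<e})$. The chain rule gives
$H(G\mid T)=\sum_ea_e$. Applied to $G[S]$, it gives
$H(G[S]\mid T)\ge\sum_{e\subseteq S}a_e$, because each term is now conditioned
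on fewer variables. Each pair lies in a proportion $\binom k2/\binom n2$ of the
sets $S$. Hence \eqref{eq:b} yields $H(G\mid T)\le\binom n2\E\Ent_k(G)$, and
\eqref{eq:a} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T:upper}--\ref{T:random}}

\begin{proof}[Proof of Theorem \ref{T:random}]
Fix $k\ge2$. Since $\Ent_k$ is bounded and continuous, Lemma~\ref{L:main} gives
\[
 \limsup_{n\to\infty}\frac{H(G_n)}{\binom n2}
 \le\lim_{n\to\infty}\E\Ent_k(G_n)=\E\Ent_k(\Gamma).
\]
As $k\to\infty$, the right-hand side tends to $\E\Ent(\Gamma)$, by
Lemma~\ref{L:sample} and dominated convergence. The second inequality in
\eqref{eq:random} holds because $\Gamma\in\supp(\mu)$ almost surely.
\end{proof}

In the rest of this section, $M:=\max_{\Gamma\in\hQ}\Ent(\Gamma)$.

\begin{proof}[Proof of Theorem \ref{T:upper}]
Take a sequence of $n$ with $\cQ_n\ne\emptyset$ along which
$\log|\cQ_n|/\binom n2$ tends to its upper limit. Let $G_n$ be uniform on
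$\cQ_n$, so that $H(G_n)=\log|\cQ_n|$. By Lemma~\ref{L:subseq} we may assume
that $G_n$ converges in distribution to a random $\Gamma\in\hQ$. By
Theorem~\ref{T:random}, the upper limit is at most $\E\Ent(\Gamma)\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hered}]
Let $W\in\hQ^*$. By Lemma~\ref{L:hered}, $G(n,W)\in\cQ^L_n$ almost surely, so
$\log|\cQ_n^L|\ge H(G(n,W))\ge\binom n2M$ by Lemma~\ref{L:sample}. Now use
\eqref{eq:labels}, $\log n!=o(n^2)$ and Theorem~\ref{T:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:typical}]
Suppose that $\PP(G_n\notin O)\ge c>0$ along a subsequence. By
Lemma~\ref{L:subseq} we may assume that this subsequence converges in
distribution to a random $\Gamma\in\hQ$. Since $O$ is open,
$\PP(\Gamma\notin O)\ge c$. On the other hand, $H(G_n)\ge\log|\cQ_n|$ in both
the labelled and the unlabelled case, so \eqref{eq:equality} and
Theorem~\ref{T:random} give $\E\Ent(\Gamma)\ge M$. Thus
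$\Gamma\in\hQ^*\subseteq O$ almost surely, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:structure}}

As in \cite{BT97,FOSU,HJS}, we combine a Tur\'an-type bound with Ramsey's
theorem. The first lemma is Tur\'an's theorem for graphons, with the case of
equality. In \cite{HJS} it is quoted from \cite{Pikhurko}, as a form of the
Erd\H os--Simonovits stability theorem. We prove the inequality by the star
counting argument of Chao and Yu \cite[Section 2]{CY}, a limiting form of the
probabilistic proof of the Caro--Wei bound, and read off the case of equality
from it.

\begin{lemma}\label{L:turan}
Let $1\le r<\infty$, and let $U$ be a $K_{r+1}$-free graphon with values in
$\{0,1\}$. Then $\iint U\le1-1/r$. If equality holds, then $[0,1]$ has a
partition into sets $A_1,\dots,A_r$ of measure $1/r$ such that $U$ is almost
everywhere the indicator of $\bigcup_{i\ne j}A_i\times A_j$.
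\end{lemma}

\begin{proof}
Call $x$ and $y$ adjacent if $U(x,y)=1$. Put $d(x):=\int U(x,y)\dd y$ and
$\rho:=\iint U$. Take independent uniform points $X_0,X_1,\dots$, and let $Z$
count the indices $i\ge0$ for which $X_i$ is adjacent to every $X_j$ with
$j<i$. The points counted form a clique, so $Z\le r$ almost surely. By Jensen's
inequality,
\begin{equation}\label{eq:stars}
 r\ge\E Z=\sum_{i\ge0}\int_0^1d(x)^i\dd x\ge\sum_{i\ge0}\rho^i,
\end{equation}
whence $\rho\le1-1/r$.

If $\rho=1-1/r$, then equality holds throughout \eqref{eq:stars}. The term
$i=2$ shows that $d=1-1/r$ almost everywhere. Also $Z=r$ almost surely, so the
$r$-cliques have positive measure in $[0,1]^r$. Since $U$ is $K_{r+1}$-free,
Fubini's theorem lets us choose an $r$-clique $(x_1,\dots,x_r)$ such that
\begin{itemize}
\item[(a)] $d(x_i)=1-1/r$ for each $i$;
\item[(b)] the common neighbours of $x_1,\dots,x_r$ form a null set;
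\item[(c)] for each $i$, almost no pair of common neighbours of
$\{x_j:j\ne i\}$ is adjacent.
\end{itemize}
Let $A_i$ be the set of non-neighbours of $x_i$. By (a) and (b), these $r$ sets
have measure $1/r$ and cover almost all of $[0,1]$, so they form a partition up
to null sets. Thus almost every point of $A_i$ is adjacent to all $x_j$ with
$j\ne i$, and by (c), $U=0$ almost everywhere on $A_i\times A_i$. The rest of
the square has measure $1-1/r=\rho$, so $U=1$ almost everywhere there.
\end{proof}

The second lemma is proved in \cite{HJS} using Lebesgue points and a further
passage to limits. We use instead the standard convexity bound for blow-ups.

\begin{lemma}\label{L:ramsey}
Let $\cQ$ be hereditary, $W\in\hQ$ and $t\ge1$. If $U:=\one_{\rand(W)}$ is not
$K_t$-free, then $\cC(t,u)\subseteq\cQ$ for some $u\in\{0,\dots,t\}$.
\end{lemma}

\begin{proof}
Fix $m\ge2$. By Ramsey's theorem, choose $N$ such that every graph on $N$
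vertices has a clique or an independent set of size $m$. Split $[tN]$ into
parts $V_1,\dots,V_t$ of size $N$. In the construction of $G(tN,W)$, let $B$ be
the event that $0<W(X_v,X_w)<1$ whenever $v$ and $w$ lie in different parts.

We first check that $\PP(B)>0$. For a graph $J$, put
$\tau(J):=\E\prod_{vw\in E(J)}U(X_v,X_w)$. Let $Y$ be the conditional
expectation of this product given all the points but one, $X_v$. If $J'$ is
obtained from $J$ by replacing $v$ with $N$ pairwise non-adjacent copies, then,
as $U$ is $\{0,1\}$-valued, $\tau(J')=\E(Y^N)\ge\tau(J)^N$. Doing this to each
vertex of $K_t$ in turn gives $\PP(B)\ge\tau(K_t)^{N^t}>0$.

Choose $F\in\cL_{tN}$ such that $B\cap\{G(tN,W)=F\}$ has positive probability.
On $B$, given the points $X_v$, each pair joining two parts can independently
be either an edge or a non-edge. So every $F'\in\cL_{tN}$ that agrees with $F$
inside each part has $p(F';W)>0$, and lies in $\cQ$ by Lemma~\ref{L:hered}. In
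each part pick an $m$-set that is a clique or an independent set of $F$, and
let $u$ be the number of cliques picked. The edges of $F'$ between these sets
are arbitrary and $\cQ$ is hereditary, so $\cQ$ contains every graph of
$\cC(t,u)$ with at most $m$ vertices. Some value of $u$ occurs for infinitely
many $m$, and for it $\cC(t,u)\subseteq\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:structure}]
If $1\le t\le r$ is finite, then by \eqref{eq:r1} there is $W\in\hQ$ for which
$\one_{\rand(W)}$ is not $K_t$-free. (For $t=1$ any $W\in\hQ$ will do.) By
Lemma~\ref{L:ramsey} and Remark~\ref{R:colouring}, there is then a $u$ with
$\cC(t,u)\subseteq\cQ$ and $W^*_{t,u}\in\hQ$. If $t>r$, then
$\one_{\rand(W^*_{t,u})}$ is not $K_{r+1}$-free, so $W^*_{t,u}\notin\hQ$ for
all $u$. This proves \eqref{eq:r2}.

Suppose that $r<\infty$. Since $h(W)\le\one_{\rand(W)}$, Lemma~\ref{L:turan}
gives
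\[
 \Ent(W)\le\iint\one_{\rand(W)}\le1-\frac1r\qquad\text{for all }W\in\hQ.
\]
The bound is attained by every member of $\hQ\cap R_r$, and this set contains
some $W^*_{r,u}$. Conversely, suppose that $W\in\hQ$ attains it. Then
$W=\frac12$ almost everywhere on $\rand(W)$, and
$\rand(W)=\bigcup_{i\ne j}A_i\times A_j$ up to a null set, with $A_i$ as in
Lemma~\ref{L:turan}. Let $\sigma:[0,1]\to[0,1]$ carry the uniform distribution
on $I_i$ to that on $A_i$ for each $i$ (use the quantile function of the
latter). Then $\sigma$ preserves measure, so $W(\sigma(x),\sigma(y))$ represents
the same graph limit as $W$, and it belongs to $R_r$.

Suppose that $r=\infty$. A graph on $t$ vertices lies in $\cC(t,u)$ for every
$u\le t$, so the first paragraph shows that $\cQ=\cU$. Conversely, if
$\cQ=\cU$, then $\hQ$ contains the constant graphon $\frac12$, and $r=\infty$ by
\eqref{eq:r1}. Up to null sets, this graphon is the only one with the largest
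possible entropy $1$, so $\hQ^*=R_\infty$.

In all cases the maximal entropy is $1-1/r$. Hence \eqref{eq:ABT} follows from
Theorem~\ref{T:hered}, and $r=1$ exactly when $\Ent$ vanishes on $\hQ$, that
is, when $\cQ$ is random-free.
\end{proof}

\end{document}
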